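# A greedy proof of the Chiniforooshan–Chvátal theorem on lines in 1‑2 metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiniforooshan and Chvátal proved that the least number of lines in an $n$-point metric space with nonzero distances 1 and 2 lies between $(2^{-7/3}-o(1))n^{4/3}$ and $(3\cdot2^{-5/3}+o(1))n^{4/3}$. We give a short proof, with the same constants, based on one greedy construction of an independent set. As a separate application, we show that the upper bound is asymptotically exact, as they suggested.

## 1. Introduction

Three distinct points of a metric space are *collinear* if one of their three distances is the sum of the other two. For distinct points $u,v$, the *line* $L(uv)$ consists of $u$, $v$ and all points collinear with them. Chen and Chvátal [2] asked whether every metric space on $n\ge2$ points has at least $n$ lines or a line containing all the points.

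A *1‑2 space* is a finite metric space in which every nonzero distance is 1 or 2. Let $h(n)$ be the least number of lines in a 1‑2 space on $n$ points.

**Theorem 1** (Chiniforooshan and Chvátal [3, Theorem 3]). *With $\alpha=2^{-7/3}$ and $\beta=3\cdot2^{-5/3}$,*
$$(1+o(1))\,\alpha n^{4/3}\le h(n)\le(1+o(1))\,\beta n^{4/3}.$$

We take this to be the main theorem of [3]: it is the one result shown there to be tight in order of magnitude, and it has the longest proof. The other bounds in [3], for graph metrics and in terms of the ratio of the extreme distances, are not treated here. The bound for graph metrics has since been superseded [1, 6].

**Previous work.** The simplest proof of Theorem 1 that I know of is the original one. Its lower bound starts from a six-part lemma on three- and four-point configurations and on "twins", whose verification is left to the reader. It then splits according to the size of a maximal twin-free subset. The first case classifies the pairs generating a common line and has two subcases. The second case uses Turán's theorem.

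Aboulker, Chen, Huzhang, Kapadia and Supko [1] extended the order of magnitude $n^{4/3}$ to graphs of bounded diameter and, using Theorem 1 as a tool, to spaces with distances 1, 2, 3. Chvátal [4] used the twin method to answer the Chen–Chvátal question for all 1‑2 spaces. Matamala [7] determined the graphs of diameter two with fewer lines than vertices. I know of no earlier improvement of $\alpha$ beyond the closing remark of [3], which sharpens the second case and ends with "Perhaps $h(n)=(1+o(1))\beta n^{4/3}$."

**What is new.** Section 2 is a complete proof of Theorem 1. The lower bound comes from one new inequality, Lemma 3, proved by a greedy procedure. The proof needs no twins, no list of configurations, no division of spaces into types, and no outside theorem. The upper bound uses the construction of [3].

Section 3 is not needed for Theorem 1. It applies Lemma 3 to confirm the suggestion just quoted.

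**Theorem 2.** $h(n)=(1+o(1))\,\beta n^{4/3}$.

## 2. Proof of Theorem 1

Let $X$ be a 1‑2 space with $n\ge2$ points and $m$ lines. Let $G$ be the graph on $X$ whose edges are the pairs **at distance 2**, and let $a$ be the largest size of an independent set in $G$.

Three points are collinear exactly when their distances are $1,1,2$, that is, when they span exactly one edge. An independent set therefore has no collinear triple, so its pairs generate distinct lines:
$$\binom a2\le m. \tag{1}$$
Also, if $uv$ is an edge, then
$$L(uv)=\{u,v\}\cup\{w: w\text{ is adjacent to neither }u\text{ nor }v\}. \tag{2}$$

Put two edges in the same *class* if they generate the same line. Call two edges *apart* if they are disjoint and no edge joins them. By (2), distinct edges $e,f$ are apart if and only if $f\subseteq L(e)$. This has two consequences.

* **(A)** The edges of a class are pairwise apart.
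* **(B)** If two edges from different classes are apart, they remain apart when either one is replaced by another edge of its class.

Fact (A) also appears in [3, Subcase 1.2].

The idea is now to examine a vertex of maximum degree. If its edges lie in small classes, they account for many lines. If one of them lies in a large class, that class supplies many independent points at the cost of only two neighbourhoods.

**Lemma 3.** $n\le\sqrt{8am}+2a$.

*Proof.* Give weight $1/k$ to each edge in a class of size $k$. The total weight is the number of classes, which is at most $m$.

Fix $t>0$ and start with $R=X$. While $R$ contains an edge, let $u$ be a vertex of maximum degree $\Delta$ in the induced graph $G[R]$, and proceed as follows.

* If the $\Delta$ edges of $G[R]$ at $u$ have total weight at least $t$, *discard* $u$ from $R$.
* Otherwise one of these edges, $uv$, has weight less than $t/\Delta$, so its class has size $k>\Delta/t$. *Select* $uv$, and delete from $R$ the ends of all $k$ edges of its class, together with all their neighbours. By (2), a deleted point that is not one of these ends lies off their common line $L(uv)$, and so is adjacent to $u$ or $v$. Hence at most $2k+2\Delta\le2(t+1)k$ points are deleted.

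At the end, $R$ is independent. Let $K$ be the total number of edges in the classes of the selected edges. By construction, the selected edges lie in different classes and are pairwise apart. By (A) and (B), all $K$ edges are pairwise apart. Taking one end of each, together with the final set $R$, gives an independent set. Thus $K+|R|\le a$.

Each discard removes weight at least $t$ from $G[R]$, so there are at most $m/t$ discards. Counting all the points gives
$$n\le \frac mt+2(t+1)K+|R|\le\frac mt+2(t+1)a.$$
Take $t=\sqrt{m/(2a)}$. ∎

**Lower bound.** By (1), $a\le1+\sqrt{2m}$. Lemma 3 then gives $n\le 2^{7/4}m^{3/4}+O(m^{1/2})$. Hence $m\ge(2^{-7/3}-o(1))n^{4/3}$.

**Upper bound.** Split $n$ points into $r=\lceil2^{-1/3}n^{2/3}\rceil$ groups of sizes as equal as possible. Use distance 2 within groups and distance 1 between groups. Two points in different groups generate the union of those two groups. Each point has at most $n/r$ others in its group, so at most $n^2/(2r)$ pairs lie within groups. Therefore
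$$h(n)\le\frac{r^2}2+\frac{n^2}{2r}=(1+o(1))\,\beta n^{4/3}.$$

This completes the proof of Theorem 1. ∎

## 3. An application: the exact constant

Write $N[u]$ for the set consisting of $u$ and its neighbours in $G$, and $\triangle$ for symmetric difference. Logarithms are to base 2. The description of collinear triples gives
$$L(uv)=N[u]\,\triangle\,N[v]\qquad\text{if }d(u,v)=1. \tag{3}$$

As in [3], distinct points $u,v$ are *twins* if $N[u]=N[v]$. A *twin class* is a maximal set of points with the same closed neighbourhood. Since $w\in N[u]$ if and only if $u\in N[w]$, every set $N[u]$ is a union of twin classes.

We first show that a twin-free space on $q$ points has at least $q^{3/2-o(1)}$ lines.

**Lemma 4.** *If a 1‑2 space with $q\ge2$ points and $m$ lines has no twins, then $q^3\le384\,m^2\log(10m)$.*

*Proof.* Let $I$ be a largest independent set and let $a=|I|$. By (1), $a\le2m$ and $a^2\le4m$. Lemma 3 therefore gives $q\le2\sqrt{8am}$, so
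$$q^2\le32am\qquad\text{and}\qquad q\le8m. \tag{4}$$

Define an auxiliary bipartite graph $H$. Its vertices are the points outside $I$ and the pairs $(L,j)$, where $L$ is a line and $j\in\{1,2\}$. It has at most $q+2m\le10m$ vertices. For every $v\notin I$ and $i\in I$, join $v$ to $(L(vi),d(v,i))$ by an edge of *colour* $i$. Label the vertices of $H$ with subsets of $I$:
$$\varphi(v)=N[v]\cap I,\qquad \varphi(L,1)=L\cap I,\qquad \varphi(L,2)=I\setminus L.$$

The graph $H$ has two properties.

* *The labels at the ends of an edge of colour $i$ differ exactly in the element $i$.* This follows from (2) and (3), since $N[i]\cap I=\{i\}$. In particular, the $(q-a)a$ edges just defined are distinct.
* *The edges of colour $i$ form a matching.* Suppose that $v,w\notin I$ satisfy $L(vi)=L(wi)$ and $d(v,i)=d(w,i)$. If this distance is 2, then (2) gives $v=w$. If it is 1, then (3) gives $N[v]=N[w]$, and again $v=w$.

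We claim that any $p\ge1$ vertices of $H$ span at most $p\log p$ edges. The proof is the familiar splitting induction for the edge-isoperimetric inequality in the cube (cf. [5]). If the $p$ vertices span no edge, there is nothing to prove. If they span an edge of colour $i$, split them according to whether their labels contain $i$. The parts have sizes $1\le r\le s$. Every edge between the parts has colour $i$, so there are at most $r$ such edges. By induction, the total number of edges is at most
$$r\log r+s\log s+r=r\log(2r)+s\log s\le p\log p.$$

Applying the claim to all of $H$ gives
$$qa\le a^2+10m\log(10m)\le12m\log(10m).$$
By (4), $q^3\le32m\cdot qa\le384\,m^2\log(10m)$. ∎

Lemma 4 will show that almost every point of an extremal space has a twin. The rest of the argument is Case 2 of [3], with the optimization from the closing remark there. We give it in full. It uses Turán's theorem [8] in the following form: a graph with $y\ge1$ vertices and independence number $b$ has at least $y^2/(2b)-y/2$ edges.

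*Proof of Theorem 2.* Let $X$ have $n$ points and $m=h(n)$ lines. By Theorem 1, $m=O(n^{4/3})$. Let $Q$ contain one point from each twin class.

The subspace $Q$ has no twins, because each $N[u]$ is a union of twin classes and so is determined by $N[u]\cap Q$. The lines of $Q$ are intersections of lines of $X$ with $Q$, so there are at most $m$ of them. Lemma 4 gives
$$|Q|=O\big(n^{8/9}(\log n)^{1/3}\big)=o(n).$$

Put $Y=X\setminus Q$ and $y=|Y|=(1-o(1))n$. For $w\in Y$, let $w'$ be its twin in $Q$. For a line $L$ of $X$, define
$$D(L)=\{w\in Y: w\in L,\ w'\notin L\}.$$

Let $u,v$ be distinct points of $Y$. If $uv$ is not an edge, then $L(uv)$ is a union of twin classes by (3), so $D(L(uv))=\varnothing$. If $uv$ is an edge, then by (2) the set $L(uv)\setminus\{u,v\}=X\setminus(N[u]\cup N[v])$ is a union of twin classes, and $u',v'\notin L(uv)$. In that case $D(L(uv))=\{u,v\}$.

Thus the edges of $G[Y]$ generate distinct lines, and none of these lines is generated by a non-edge of $G[Y]$. If $b$ is the independence number of $G[Y]$, its non-edges generate at least $\binom b2$ lines, as in (1). By Turán's theorem and the inequality of arithmetic and geometric means,
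$$m\ge\frac{y^2}{2b}-\frac y2+\binom b2
\ge\frac{y^2}{4b}+\frac{y^2}{4b}+\frac{b^2}{2}-y
\ge3\left(\frac{y^4}{32}\right)^{1/3}-y
=(1-o(1))\,\beta n^{4/3}.$$
The matching upper bound was proved in Section 2. ∎
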